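# On constrained random matrices of large connectivity: a pointwise law for the spectral density on every regular graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric Gaussian matrices with vanishing row sums, supported on a graph of degree $b$, and the resonances of the associated impedance network. On every connected regular graph, the unsmoothed mean density of resonances is shown to differ from the free convolution of a Gaussian and a semicircle by at most $Cb^{-1/4}(\log b)^2$, uniformly in the energy, with an absolute constant $C$. The mean eigenvalue density converges to the same limit in total variation on every such graph, and pointwise away from zero for full and banded matrices. Near zero energy the constraint can make it diverge. For binary networks, the distribution function of the resonances converges at rate $b^{-1/8}$.

---

Random matrices whose rows sum to zero describe relaxation in master equations [1] and resonances in disordered electrical networks [2,3]. The constraint ties each diagonal entry to the rest of its row, and the semicircle gives way to a law with Gaussian tails. Stäring, Mehlig, Fyodorov and Luck [4] obtained this law by summing diagrams for full and banded Gaussian matrices. They also found numerically that it describes the resonances of a chain with long-range bonds.

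Later rigorous work has dealt mainly with mean-field ensembles. Bryc, Dembo and Jiang [5] proved weak convergence for full matrices and identified the limit as a free convolution. Weak limits are also known for dilute random graphs and for variance profiles with a graphon limit [6]. Huang and Landon [7] proved a local law for full and Erdős–Rényi matrices of size $N$, down to scales $N^{-1+\delta}$, and the extreme eigenvalues are treated in Ref. [8]. None of these results controls the density itself when $N$ is arbitrarily large compared with the bandwidth. For band matrices *without* the constraint, such control has been obtained by supersymmetry, for special variance profiles in dimensions one to three [9].

This paper goes further in two directions. The law is proved pointwise in the energy, with an error that depends only on the connectivity. For resonances it is also proved on every regular graph, with no assumption on size, dimension, girth or expansion.

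***Formulation of the problem.*** Take a connected simple graph with $N$ vertices, each of degree $b\ge2$. Let $A$ be its adjacency matrix divided by $b$. For an edge $e=\{x,y\}$, with either orientation, put $\beta_e=\delta_x-\delta_y$, and define

$$
M=\sum_e w_e\,\beta_e\beta_e^T,\qquad \Delta=1-A=\frac1b\sum_e\beta_e\beta_e^T. \tag{1}
$$

The $w_e$ are independent centred Gaussian variables of variance $1/b$, and $\langle\cdots\rangle$ denotes their average. Up to scale, the complete graph gives the full ensemble of Ref. [4]. A ring with each site joined to its $b$ nearest neighbours gives the periodic banded ensemble.

Both matrices annihilate constants, so we restrict them to vectors with zero sum. There the problem

$$
M\psi=E\,W\psi \tag{2}
$$

has $N-1$ levels $E_k$. For $W=1$ these are the *eigenvalues*, and for $W=\Delta$ the *resonances*. We write $d(E)$ and $r(E)$, respectively, for $N^{-1}\langle\sum_k\delta(E-E_k)\rangle$. Both are integrable functions, because the levels are almost surely nonzero and scale linearly with $w$. Bounds on densities are meant for almost every $E$.

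For $\operatorname{Im}\omega>0$ let

$$
g(\omega)=\int\frac{dv}{\sqrt{2\pi}}\frac{e^{-v^2/2}}{\omega-v}=-i\int_0^\infty e^{is\omega-s^2/2}\,ds. \tag{3}
$$

The free convolution of the standard Gaussian and semicircular laws has a bounded density $\rho$. For $\operatorname{Im}z>0$, its transform $m(z)=\int\rho(E)\,dE/(z-E)$ satisfies [10]

$$
m=g(z-m),\qquad \operatorname{Im}m<0. \tag{4}
$$

This is the self-consistent equation of Ref. [4].

The results are as follows. Throughout, $c$ and $C$ are positive absolute constants, and

$$
\varepsilon=b^{-1/4}(\log b)^2 .
$$

**(A)** On every connected $b$-regular graph, $|r(E)-\rho(E)|\le C\varepsilon$ on the whole real line.

**(B)** On every such graph, $\int|d-\rho|\,dE\le C\varepsilon\sqrt{\log b}$. The same bound holds for $r$.

**(C)** If every edge lies in at least $\sqrt b$ triangles, then $|d(E)-\rho(E)|\le C\varepsilon\,(1+|E|^{-1})$.

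**(D)** For every large odd $b$ there is a connected $b$-regular graph on which the average of $d$ over $|E|\le b^{-3/2}$ exceeds $c\sqrt b$.

The hypothesis of (C) holds for the complete graph and the ring when $b\ge8$. It also holds for periodic box-shaped bands in any fixed dimension once $b$ is large. Statement (D) shows that (A) is false for eigenvalues. Binary networks are treated in the last section.

We do not claim that the exponent $1/4$ is optimal, and we leave open whether (C) needs its hypothesis. For the complete graph, Ref. [7] gives finer information on bounded intervals, including results for single realisations.

***Method.*** Fix $z$ with $\operatorname{Im}z>0$ and $W\in\{1,\Delta\}$. Let $G=(zW-M)^{-1}$, and write $G(\varphi,\varphi')=\varphi\cdot G\varphi'$, where the dot product is bilinear. The main estimate is

$$
\big|N^{-1}\langle\operatorname{tr}\Delta G\rangle-m(z)\big|\le C\varepsilon. \tag{5}
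$$

Its constant does not depend on $\operatorname{Im}z$.

The proof combines two classical tools: complex shifts of the disorder [11] and Gaussian integration by parts for resolvents [12]. A shift of bounded cost damps only differences of potentials, and only in part of the graph. Step 2 shows that on a regular graph this damping suffices for most edges.

We use the vectors

$$
A_y=A\delta_y,\qquad u_y=\Delta\delta_y,\qquad \chi_e=A\beta_e,
$$

so that $\beta_e=u_x-u_y+\chi_e$. Norms $\|\cdot\|_\alpha$ use counting measure on vertices, and counting measure divided by $b$ on edges. An overbar denotes the uniform average over edges.

*1. Damping.* Where all $\operatorname{Im}w_e\le0$, the imaginary part of $zW-M$ is positive definite. Hence $G$ is holomorphic and bounded there, and $\operatorname{Im}G(\varphi,\varphi)<0$ for real $\varphi\neq0$. Every function $F(w)$ averaged below is holomorphic and polynomially bounded on this set. For any $t=(t_e)\ge0$, moving the contours gives

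$$
\langle F(w)\rangle=e^{\|t\|_2^2/2}\,\big\langle e^{it\cdot w}F(w-it/b)\big\rangle. \tag{6}
$$

If $\|t\|_2\le C$, then $|\langle F\rangle|\le C\langle|F(w-it/b)|\rangle$. We may choose a different $t$ for each term of a sum.

The shift turns $G$ into

$$
G_t=(zW-M+iD_t)^{-1},\qquad D_t=\frac1b\sum_e t_e\beta_e\beta_e^T.
$$

Write $D_t[\psi]=\psi^*\cdot D_t\psi$. For a real vector $\varphi$ with zero sum, let $|\varphi|_t$ be the least constant such that $|\varphi\cdot\psi|^2\le|\varphi|_t^2D_t[\psi]$ for all $\psi$. It decreases when $t$ increases. For $\psi=G_t\varphi$, the imaginary part of $\psi^*\cdot(zW-M+iD_t)\psi=\psi^*\cdot\varphi$ gives $D_t[\psi]\le|\varphi\cdot\psi|$. Therefore

$$
D_t[G_t\varphi]\le|\varphi|_t^2,\qquad |G_t(\varphi,\varphi')|\le|\varphi|_t\,|\varphi'|_t. \tag{7}
$$

Three kinds of shift are needed.

*Stars.* Let $t^y$ be the indicator of the edges at $y$, and put $D^y=D_{t^y}$. Then $\|t^y\|_2=1$ and $|u_y\cdot\psi|^2\le D^y[\psi]$.

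*Averages of stars.* Call a probability vector $\pi$ on the vertices *spread* if all $\pi_r\le1/b$. Then $t^\pi=\sqrt b\sum_r\pi_rt^r$ satisfies $\|t^\pi\|_2^2\le2b\sum_r\pi_r^2\le2$. For $t\ge t^\pi$, Eq. (7) gives

$$
\sum_r\pi_r|G_t(u_r,\varphi)|^2\le\sum_r\pi_rD^r[G_t\varphi]\le b^{-1/2}|\varphi|_t^2. \tag{8}
$$

*Currents.* Let $[\varphi]$ be the minimum of $\|j\|_{4/3}$ over all real $j$ with $\varphi=b^{-1}\sum_ej_e\beta_e$. This defines a norm. For a minimiser $j$, put $t^\varphi_e=(|j_e|/\|j\|_{4/3})^{2/3}$. Then $\|t^\varphi\|_2=1$, and the Cauchy–Schwarz inequality gives $|\varphi|_t\le[\varphi]$ for $t\ge t^\varphi$.

*2. A bound on currents that is independent of the volume.* Put $\kappa_e=[\chi_e]$. Since $[u_y]\le1$ and $[\beta_e]\le b^{1/4}$, we have $\kappa_e\le2+b^{1/4}$. We claim that

$$
\overline{\kappa^2}\le Cb^{-1/2}(\log b)^2,\qquad\text{and hence}\qquad \overline{\kappa}+\overline{\kappa^2}+\overline{\kappa^3}\le C\varepsilon. \tag{9}
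$$

Related bounds on the $\ell^1$ norm of electrical flows grow with $\log N$ [13]. Our argument uses the Littlewood–Paley–Stein method [14], together with an $\ell^{4/3}$ form of the entropy argument of Ref. [15].

We need one result of Lyons and Oveis Gharan [16]. On a connected regular graph, the orthonormal eigenvectors $\phi_k$ and eigenvalues $\lambda_k$ of $\Delta$ satisfy

$$
\sum_{0<\lambda_k\le\lambda}\phi_k(x)^2\le10\sqrt\lambda
$$

at every vertex $x$. Consequently the $k$th positive eigenvalue is at least $k^2/(100N^2)$, and $P_s=e^{-s\Delta}$ has entries at most $N^{-1}+Cs^{-1/2}$.

Put $\alpha=4/3$ and $(\nabla h)_e=\beta_e\cdot h$. Since $\chi_e=\int_0^\infty\Delta P_s\chi_e\,ds$,

$$
\kappa_e\le\int_0^\infty\|\nabla P_s\chi_e\|_\alpha\,ds. \tag{10}
$$

For $h>0$ define

$$
I(h)=\frac1b\sum_{\{x,y\}}(h_x-h_y)^2(h_x+h_y)^{\alpha-2}.
$$

For positive numbers $a,a'$ we have $(a-a')(a^{\alpha-1}-a'^{\,\alpha-1})\ge(\alpha-1)(a-a')^2(a+a')^{\alpha-2}$. Thus, for $f\ge0$,

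$$
-\frac{d}{ds}\|P_sf\|_\alpha^\alpha\ge\alpha(\alpha-1)I(P_sf),\qquad\int_0^\infty I(P_sf)\,ds\le C\|f\|_\alpha^\alpha. \tag{11}
$$

For positive functions $a,a'$ on any measure space, Hölder's inequality gives

$$
\|a-a'\|_\alpha^2\le\|a+a'\|_\alpha^{2-\alpha}\int(a-a')^2(a+a')^{\alpha-2}. \tag{12}
$$

We apply (12) twice.

First apply it on the edges, with $a,a'$ the values of $P_sf$ at the two ends. Together with (11), this yields $\int_0^\infty\|\nabla P_sf\|_\alpha^2\,ds\le C\|f\|_\alpha^2$. The bound extends to signed $f$ by splitting it into positive and negative parts. Now take $f=P_T\chi_e$. The part $T\le s\le2T$ of (10) then has root mean square over $e$ at most $C\sigma_T$, where

$$
\sigma_T^2=T\,\overline{\|P_T\chi_e\|_\alpha^2}.
$$

Next apply (12) on the vertices. The kernel $k_s=P_sA$ is symmetric and stochastic, and $P_s\chi_e=k_s(x,\cdot)-k_s(y,\cdot)$. Put $n_s=\max_v\|k_s(\cdot,v)\|_\alpha$. Summing over edges gives

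$$
\frac1b\sum_e\|P_s\chi_e\|_\alpha^2\le Cn_s^{2-\alpha}\sum_vI\big(k_s(\cdot,v)\big).
$$

Both $n_s$ and the left side are nonincreasing in $s$. Integrating over $[T/2,T]$ and using (11), we obtain $\sigma_T\le Cn_{T/2}$. Moreover $n_s\le(\max k_s)^{1/4}$ and $k_s\le1/b$, so

$$
\sigma_T\le C\min(b^{-1/4},T^{-1/8}),\qquad1\le T\le N^2.
$$

For $T>N^2$ we use $\|f\|_\alpha\le N^{1/4}\|f\|_2$ instead:

$$
\sigma_T^2\le2N^{-1/2}\sum_{\lambda_k>0}T\lambda_ke^{-2T\lambda_k}\le CN^{-1/2}e^{-cT/N^2}.
$$

Since $N>b$, the sum of $\sigma_T$ over $T=1,2,4,\dots$ is at most $Cb^{-1/4}\log b$. The range $s\le1$ in (10) contributes at most $C\|\chi_e\|_\alpha\le Cb^{-1/4}$. Minkowski's inequality now proves (9).

*3. The equation at one vertex.* Put

$$
\gamma_y=G(u_y,u_y),\qquad S_y=(A\gamma)_y,\qquad v_y=\sum_{x\sim y}w_{xy}.
$$

Let $\Psi_y(\gamma)$ be functions that are holomorphic when all $\operatorname{Im}\gamma_r<0$. Suppose that $|\Psi_y|\le K$ and $|\partial\Psi_y/\partial\gamma_r|\le L\pi^y_r$, where $L\ge K$ and each $\pi^y$ is a fixed spread vector. We claim that

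$$
\frac1N\sum_y\Big|\big\langle[\gamma_y-g(z-S_y)]\,\Psi_y\big\rangle\Big|\le C(K\varepsilon+Lb^{-1/2}). \tag{13}
$$

Fix $y$ and let $H=\Psi_y/(z-v_y-S_y)$. We show that both $\langle\gamma_y\Psi_y\rangle$ and $\langle g(z-S_y)\Psi_y\rangle$ are close to $\langle H\rangle$.

After a shift by $t\ge t^y$, the denominator of $H$ has imaginary part at least 1. Then

$$
|H|\le K,\qquad|\partial H/\partial v_y|\le K,\qquad|\partial H/\partial\gamma_r|\le2L\pi'_r,
$$

where $\pi'=(\pi^y+A_y)/2$ is spread. Let $\partial'_e$ be the part of $\partial/\partial w_e$ that acts through $\gamma$. Since $\partial\gamma_r/\partial w_e=G(u_r,\beta_e)^2$, Eq. (8) gives

$$
|\partial'_eH|\le2Lb^{-1/2}|\beta_e|_t^2\qquad\text{for }t\ge t^y+t^{\pi'}. \tag{14}
$$

Each error term below involves an edge $e=\{x,x'\}$ with $x\sim y$, and $\beta_e=\delta_x-\delta_{x'}$. Let $\mathrm{Av}_1$ be the average over $x\sim y$ with $x'=y$. Let $\mathrm{Av}_2$ be the average over $x\sim y$ and then over $x'\sim x$. In both cases $e$ is uniformly distributed once $y$ is averaged too, so (9) applies. There are three types of term.

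(i) Terms $\langle H\,G(\cdot,\cdot)G(\cdot,\cdot)\rangle$ with arguments among $u_y,u_x,u_{x'},\chi_e$, in which $\chi_e$ occurs one to three times. Take $t=t^y+t^x+t^{x'}+t^{\chi_e}$. By (7), such a term is at most $CK(\kappa_e+\kappa_e^3)$ in modulus. Its average is $O(K\varepsilon)$.

(ii) Terms of the same form without $\chi_e$ that contain a factor $G(u_x,u_y)$ or, under $\mathrm{Av}_2$, a factor $G(u_{x'},u_y)$. Put

$$
\pi=\tfrac12(A_y+AA_y),\qquad t_0=t^y+t^\pi,\qquad\psi_0=G_{t_0}u_y.
$$

Take $t=t_0+t_1$, with $t_1=t^x$ under $\mathrm{Av}_1$ and $t_1=t^x+t^{x'}$ under $\mathrm{Av}_2$. The identity $G_t=G_{t_0}-iG_tD_{t_1}G_{t_0}$ and (7) give

$$
|G_t(u_x,u_y)|\le|u_x\cdot\psi_0|+D_{t_1}[G_tu_x]^{1/2}D_{t_1}[\psi_0]^{1/2}\le2D_{t_1}[\psi_0]^{1/2}.
$$

The same holds for $u_{x'}$ under $\mathrm{Av}_2$. The vector $\psi_0$ does not depend on $x$ or $x'$. By (8), the average of $D_{t_1}[\psi_0]$ is therefore at most $2b^{-1/2}$. The other resolvent factor has modulus at most 1, so these terms average to $O(Kb^{-1/4})$.

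(iii) Terms $\langle G(\varphi,u_y)\,\partial'_eH\rangle$ with $\varphi=\beta_e$ or $\varphi=u_x+\chi_e$. Add $t^{\pi'}$ to the shift used in (i). By (14), such a term is at most $CLb^{-1/2}(2+\kappa_e)^3$ in modulus. Its average is $O(Lb^{-1/2})$.

Consider first $W=\Delta$. For $x\sim y$ put $a_x=\delta_x-A_y=u_x+\chi_e$. Then $\beta_e=a_x-u_y$ and $\sum_{x\sim y}a_x=0$. The $y$ component of $(z\Delta-M)Gu_y=u_y$ reads

$$
(z-v_y)\gamma_y+\sum_{x\sim y}w_{xy}\,G(a_x,u_y)=1. \tag{15}
$$

Multiply by $H$ and average, using $\langle w_eF\rangle=b^{-1}\langle\partial F/\partial w_e\rangle$ and $\partial G/\partial w_e=G\beta_e\beta_e^TG$. The term containing $\partial H/\partial v_y$ vanishes because $\sum_xa_x=0$. For the same reason, $\mathrm{Av}_1G(a_x,\beta_e)=\mathrm{Av}_1G(a_x,a_x)$. We obtain the exact identity

$$
\begin{aligned}
\langle\gamma_y\Psi_y\rangle-\langle H\rangle=\mathrm{Av}_1\big\langle\,&H\gamma_y\,[G(a_x,a_x)-\gamma_x]\\
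&-H\,G(a_x,\beta_e)\,G(a_x,u_y)-G(a_x,u_y)\,\partial'_eH\,\big\rangle.
\end{aligned} \tag{16}
$$

After substituting $a_x=u_x+\chi_e$, every term on the right is of type (i), (ii) or (iii).

For $W=1$, take instead the dot product of $(z-M)Gu_y=u_y$ with $u_y$. This gives (15) with $b^{-1}-A_y\cdot MGu_y$ added on the right. The term $b^{-1}$ contributes $O(K/b)$. Integration by parts turns the other term into

$$
\langle H\,A_y\cdot MGu_y\rangle=\mathrm{Av}_2\Big\langle G(\beta_e,u_y)\Big[H\,G(\beta_e,\beta_e)+\partial'_eH+\delta_{x'y}\frac{\partial H}{\partial v_y}\Big]\Big\rangle.
$$

With $\beta_e=u_x-u_{x'}+\chi_e$, the first two terms reduce to types (i)–(iii). The last is $O(Kb^{-3/4})$, since $x'=y$ has probability $1/b$ and $\kappa_e\le2+b^{1/4}$.

It remains to compare $\langle H\rangle$ with $\langle g(z-S_y)\Psi_y\rangle$. Put $F_s=\Psi_ye^{is(z-S_y)}$, so that $H=-i\int_0^\infty e^{-isv_y}F_s\,ds$. By (6),

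$$
\langle e^{-isv_y}F_s(w)\rangle=e^{-s^2/2}\langle F_s(w-ist^y/b)\rangle.
$$

Comparison with (3) gives

$$
\langle H\rangle-\langle g(z-S_y)\Psi_y\rangle=-\int_0^\infty ds\,e^{-s^2/2}\int_0^sd\tau\;\mathrm{Av}_1\big\langle(\partial'_eF_s)(w-i\tau t^y/b)\big\rangle.
$$

Here $|\partial F_s/\partial\gamma_r|\le2L(1+s)\pi'_r$. Apply the further shift used in (iii). As in (14), the last expectation is at most $CL(1+s)b^{-1/2}(2+\kappa_e)^2$ in modulus. The total, averaged over $y$, is $O(Lb^{-1/2})$. This proves (13).

*4. Iteration.* By (3), in the closed upper half-plane

$$
|g|\le\sqrt{\pi/2},\qquad|g'|\le1,\qquad|g''|\le2.
$$

Moreover, $g'(\omega)=\int_0^\infty se^{is\omega-s^2/2}ds$ tends to zero at infinity and has modulus 1 only at $\omega=0$. Hence $|g'|\le\theta_1<1$ for $|\omega|\ge1/4$, with $\theta_1$ absolute.

The point $\omega_*=z-m$ satisfies

$$
|\omega_*|\ge-\operatorname{Im}g(\omega_*)\ge\sqrt{\pi/2}-|\omega_*|,
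$$

so $|\omega_*|>1/2$. At least a third of any segment starting at $\omega_*$ therefore lies outside the disc $|\omega|<1/4$. It follows that

$$
|g(\omega)-m|\le\theta\,|\omega-\omega_*|,\qquad\theta=(2+\theta_1)/3<1. \tag{17}
$$

For vectors $\zeta$ with all $\operatorname{Im}\zeta_x<0$, define

$$
\Theta(\zeta)_x=g\big(z-(A\zeta)_x\big),\qquad f_n(\zeta)=\sum_x\Theta^n(\zeta)_x.
$$

By (17), $|\Theta^n(\zeta)_x-m|\le C\theta^n$ for $n\ge1$, uniformly in $\zeta$. After a bounded number of iterations, all arguments of $g$ thus lie within $1/4$ of $\omega_*$, where $|g'|\le\theta$. The chain rule gives

$$
|\partial_y\Theta^n_x|\le\min(1,C\theta^n)\,(A^n)_{xy}
$$

and

$$
\sum_x|\partial_r\partial_y\Theta^{n+1}_x|\le\sum_x|\partial_r\partial_y\Theta^n_x|+2(A^{2n+2})_{yr}.
$$

Hence $|\partial_yf_n|\le C\theta^n$ and $|\partial_r\partial_yf_n|\le2\sum_{k=1}^n(A^{2k})_{yr}$.

Now write

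$$
f_n(\gamma)-f_{n+1}(\gamma)=\sum_y[\gamma_y-g(z-S_y)]\,\Psi_y,\qquad\Psi_y=\int_0^1(\partial_yf_n)\big(\tau\gamma+(1-\tau)\Theta(\gamma)\big)\,d\tau.
$$

These functions satisfy $|\Psi_y|\le C\theta^n$ and $|\partial_r\Psi_y|\le\sum_{k=2}^{2n+1}(A^k)_{yr}$. Every row of a positive power of $A$ is spread, so (13) applies with $K=C\theta^n$ and $L=C(n+1)$. Summing over $n<n_0=\lceil C\log b\rceil$ yields

$$
\Big|\frac1N\sum_y\langle\gamma_y\rangle-m\Big|\le C\big(\varepsilon+n_0^2b^{-1/2}+\theta^{n_0}\big)\le C\varepsilon.
$$

Finally, $\sum_y\gamma_y=\operatorname{tr}\Delta^2G$, and

$$
N^{-1}\langle\operatorname{tr}(\Delta-\Delta^2)G\rangle=\tfrac12\overline{\langle G(\beta_e,\chi_e)\rangle}.
$$

With the shift $t^x+t^y+t^{\chi_e}$, the right side is at most $C\,\overline{\kappa(2+\kappa)}\le C\varepsilon$ in modulus. This proves (5).

*5. The densities.* For $W=\Delta$ we have $\operatorname{tr}\Delta G=\sum_k(z-E_k)^{-1}$. Letting $\operatorname{Im}z\to0$ in (5) proves (A).

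For $W=1$, the same limit gives $|d_\Delta-\rho|\le C\varepsilon$. Here $d_\Delta$ is the mean density in which each eigenvalue has weight $\psi_k\cdot\Delta\psi_k$, with $\psi_k$ its normalised eigenvector. Furthermore,

$$
\int|d-d_\Delta|\le N^{-1}\Big\langle\sum_k|\psi_k\cdot A\psi_k|\Big\rangle\le(N^{-1}\operatorname{tr}A^2)^{1/2}=b^{-1/2}.
$$

The law $\rho$ is that of a Gaussian operator plus an operator of norm 2, so its mass outside $|E|\le2+\sqrt{2\log b}$ is at most $2/b$. For $f=r$ or $f=d_\Delta$, the total mass is at most 1. Therefore

$$
\int|f-\rho|\le2\int(\rho-f)_+\le C\varepsilon\sqrt{\log b},
$$

which proves (B).

For (C), again take $W=1$. We have $\operatorname{tr}G=\operatorname{tr}\Delta G+\operatorname{tr}AG$ and $zG=1+MG$. On vectors with zero sum, $\operatorname{tr}A=-1$. Integration by parts gives

$$
\frac zN\langle\operatorname{tr}AG\rangle=-\frac1N+\frac12\overline{\langle G(\chi_e,\beta_e)G(\beta_e,\beta_e)\rangle}=O\big(\varepsilon+\overline{\kappa^4}\big). \tag{18}
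$$

If $e$ lies in $n\ge\sqrt b$ triangles, we can divide the current for $\beta_e$ equally among the $n$ detours. This gives $[\beta_e]\le2(b/n)^{1/4}$, and hence $\kappa_e\le4b^{1/8}$. By (9), $\overline{\kappa^4}\le C\varepsilon$. Equations (5) and (18) now prove (C).

*6. Zero energy.* Let $b$ be odd. From the complete graph on $b+2$ vertices, remove two edges at one vertex, and a perfect matching on the $b-1$ vertices that they do not touch. Take $b$ copies of this cluster. Join the vertex $x_i$ of degree $b-1$ in each copy to one new central vertex, by an edge whose weight we call $w_i$. The resulting graph is $b$-regular, with $N=(b+1)^2$.

Let $M_i$ be the matrix (1) of cluster $i$ alone. It is almost surely invertible on vectors with zero sum. On that cluster, put

$$
\nu_i=\delta_{x_i}-\frac{\mathbf 1}{b+2},\qquad Y_i=\frac1{w_i}+\nu_i\cdot M_i^{-1}\nu_i.
$$

Call the cluster *good* if $|Y_i|\ge\sqrt b$. Since $w_i$ is symmetric and independent of $M_i$, this event has probability at least $\frac12\operatorname{Prob}(|w_i|\le b^{-1/2})>1/3$.

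Choose numbers $j_i$ that sum to zero and vanish except on good clusters. Set $\psi=0$ at the centre and $\psi=j_i(Y_i\mathbf 1-M_i^{-1}\nu_i)$ on cluster $i$. Then $\psi_{x_i}=j_i/w_i$. Thus $M\psi$ vanishes at the centre and equals $j_i/(b+2)$ on cluster $i$. Consequently

$$
\|M\psi\|_2^2=\frac{\sum_ij_i^2}{b+2},\qquad\|\psi\|_2^2\ge b(b+2)\sum_ij_i^2.
$$

By the min–max principle, on average at least $b/3-2$ nontrivial eigenvalues lie in $|E|\le b^{-3/2}$. Dividing by $2Nb^{-3/2}$ proves (D).

***Random impedance networks.*** In the binary model [2,4], each bond independently has conductance $\sigma_0$ with probability $p$, or $\sigma_1$ with probability $q=1-p$. Let $n_e$ be the indicator of the second case, and put $\lambda=\sigma_0/(\sigma_0-\sigma_1)$. Kirchhoff's equations for the potentials $V$ become

$$
\sum_e(n_e-\lambda)\,\beta_e\beta_e^TV=0.
$$

This is (2) with $W=\Delta$ and

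$$
w_e=\frac{n_e-q}{\sqrt{pqb}},\qquad E=(\lambda-q)\sqrt{\frac b{pq}}.
$$

The spectrum is now discrete even after averaging, so the natural statement concerns its distribution function.

**(E)** Let $w_e=\xi_e/\sqrt b$, where the $\xi_e$ are independent with mean 0, variance 1 and $\langle|\xi_e|^3\rangle\le\mu$. On every connected $b$-regular graph, the resonances satisfy

$$
\sup_E\Big|\frac1N\big\langle\#\{k:E_k\le E\}\big\rangle-\int_{-\infty}^E\rho\,\Big|\le C\mu^{1/4}b^{-1/8}. \tag{19}
$$

We prove this by Lindeberg's replacement method [17]. The resonances are the eigenvalues of $X=\sum_ew_ey_ey_e^T$, where $y_e=\Delta^{-1/2}\beta_e$. Put $R_e=\|y_e\|_2^2$. Then

$$
\sum_eR_e=b(N-1),\qquad R_e\ge\frac{\|\beta_e\|_2^4}{\beta_e\cdot\Delta\beta_e}=\frac{2b}{b+1}.
$$

The nonnegative excesses $R_e-2b/(b+1)$ thus sum to at most $N$. It follows that $\sum_{R_e>3}R_e\le3N$.

Let $f$ be a step function smoothed on a scale $\eta\le1$. We have $\partial_{w_e}\operatorname{tr}f(X)=y_e\cdot f'(X)y_e$. Writing $f'$ as a Fourier integral and using Duhamel's formula gives

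$$
|\partial_{w_e}^k\operatorname{tr}f(X)|\le C(R_e/\eta)^k,\qquad k=1,3.
$$

Replace the weights by Gaussian ones, one edge at a time. If $R_e\le3$, use Taylor's formula with a third-order remainder, in which the first two moments cancel. Otherwise use the first derivative. The total change in $N^{-1}\langle\operatorname{tr}f(X)\rangle$ is at most

$$
Cb^{-1/2}(\mu\eta^{-3}+\eta^{-1}).
$$

By (B) and the boundedness of $\rho$, the Gaussian value is within $C(\eta+\varepsilon\sqrt{\log b})$ of the integral of $\rho$ up to the step. Bound the sharp step above and below by smoothed ones, and take $\eta=\mu^{1/4}b^{-1/8}$. This proves (19), which is trivial if that value of $\eta$ exceeds 1.

For the binary law we may take $\mu=(pq)^{-1/2}$, so the error in (19) is at most $C(pqb)^{-1/8}$. The ring with $p=q=1/2$ is the case studied numerically in Ref. [4]. Equation (19) proves the limit observed there and extends it to every sequence of connected regular graphs with $pqb\to\infty$.

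---

[1] A. J. Bray and G. J. Rodgers, Phys. Rev. B **38**, 11461 (1988).

[2] Th. Jonckheere and J. M. Luck, J. Phys. A **31**, 3687 (1998).

[3] Y. V. Fyodorov, J. Phys. A **32**, 7429 (1999).

[4] J. Stäring, B. Mehlig, Y. V. Fyodorov and J. M. Luck, arXiv:cond-mat/0301127.

[5] W. Bryc, A. Dembo and T. Jiang, Ann. Probab. **34**, 1 (2006).

[6] T. Jiang, Random Matrices Theory Appl. **1**, 1250004 (2012); A. Chatterjee and R. S. Hazra, arXiv:2011.07912.

[7] J. Huang and B. Landon, arXiv:1510.06390.

[8] A. Campbell, K. Luh and S. O'Rourke, arXiv:2610.09076.

[9] M. Disertori, H. Pinson and T. Spencer, arXiv:math-ph/0111047; M. Shcherbina and T. Shcherbina, arXiv:1603.08476; M. Disertori and M. Lager, arXiv:1606.09387.

[10] L. A. Pastur, Theor. Math. Phys. **10**, 67 (1972); P. Biane, Indiana Univ. Math. J. **46**, 705 (1997).

[11] F. Constantinescu, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 571 (1984). For upper bounds on the density by averaging over disorder, see F. Wegner, Z. Phys. B **44**, 9 (1981), and R. Peled, J. Schenker, M. Shamis and S. Sodin, arXiv:1608.02922.

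[12] A. M. Khorunzhy, B. A. Khoruzhenko and L. A. Pastur, J. Math. Phys. **37**, 5033 (1996).

[13] A. Schild, S. Rao and N. Srivastava, *Localization of electrical flows*, Proc. SODA (2018). An improvement by Gurel-Gurevich, Nachmias and Sachdeva is stated as Lemma 3 of arXiv:2612.36280.

[14] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory* (Princeton, 1970); N. Dungey, Studia Math. **189**, 113 (2008).

[15] I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, Ann. Probab. **43**, 2332 (2015).

[16] R. Lyons and S. Oveis Gharan, arXiv:1211.0589, Theorem 1.3. The bound is stated there for $\Delta/2$, with constant 14.

[17] S. Chatterjee, Ann. Probab. **34**, 2061 (2006).
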